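\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\theoremstyle{remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bdm}{\mathbf{m}}
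\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Products and Rees algebras of symmetric shifted ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification}. 13A15, 13A30, 13D02, 13F55.}

\begin{abstract}
We show that products and symbolic powers of symmetric shifted ideals are again symmetric shifted. This answers a question of Costantini and Seceleanu, and it implies that $\reg(IJ)\le\reg(I)+\reg(J)$ for all monomial ideals $I$ and $J$ that are invariant under the symmetric group. In the equigenerated case, we also prove that the multi-Rees algebras of symmetric shifted ideals are of fiber type, while their special fibers can have any projective toric ring as a retract.
\end{abstract}

\maketitle

\section{Introduction}

A monomial ideal in $S=\KK[x_1,\dots,x_n]$, where $\KK$ is any field, is \emph{symmetric} if it is invariant under the permutation group $\frakS_n$. Basic examples are the symbolic powers of monomial star configurations, whose Betti numbers were found in \cite{BDG} and \cite{Man}. For that computation, Biermann et al.\ \cite{BDG} introduced the following classes. A symmetric ideal $I$ is \emph{symmetric shifted} if
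\[
    x^\lambda\in I,\quad \lambda_1\le\dots\le\lambda_n,\quad \lambda_k<\lambda_n
    \qquad\Longrightarrow\qquad x^\lambda x_k/x_n\in I.
\]
It is \emph{symmetric strongly shifted} if $x^\lambda x_k/x_i\in I$ whenever $x^\lambda\in I$ and $\lambda_k<\lambda_i$. Symmetric shifted ideals have linear quotients by \cite[Theorem 3.2]{BDG}. Conversely, Raicu \cite{Rai} proved that every symmetric monomial ideal with a linear resolution is symmetric shifted.

Linear resolutions are usually lost under multiplication. Sturmfels \cite{Stu} gave a monomial ideal with a linear resolution whose square does not have one, so the inequality $\reg(IJ)\le\reg(I)+\reg(J)$ fails even for monomial ideals. Families that behave better have been studied in \cite{CH} and \cite{BC}, among other places.

In the symmetric setting, the closest work is that of Costantini and Seceleanu \cite{CS}. They proved that products and symbolic powers of symmetric \emph{strongly} shifted ideals are strongly shifted, and that the Rees algebra of an equigenerated strongly shifted ideal is of fiber type. For the larger class, they asked the following.

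\begin{Question}[{\cite[Question 2.5]{CS}}]
\label{q:powers}
Is every power of a symmetric shifted ideal symmetric shifted?
\end{Question}

They also left open, after \cite[Example 2.14]{CS}, the same question for the symbolic powers
\[
    I^{(m)}\coloneqq\bigcap_{\frakp\in\Ass(S/I)}I^mS_\frakp\cap S.
\]
We answer both questions positively. In fact, the class is closed under arbitrary products. This is contrary to what is asserted in \cite[Example 2.2]{CS}, and we explain the discrepancy in Remark \ref{rmk:CS}. The main results are collected below.

\begin{Theorem}
\label{thm:main}
Let $I_1,\dots,I_r$ be nonzero proper symmetric monomial ideals of $S$.
\begin{enumerate}[(a)]
\item If each $I_\ell$ is symmetric shifted, then so are the product $I_1\cdots I_r$ and all the symbolic powers $I_\ell^{(m)}$.
\item Without any shiftedness assumption, one has
\[
    \reg(I_1\cdots I_r)\le\reg(I_1)+\dots+\reg(I_r).
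\]
\item If each $I_\ell$ has a linear resolution, then the multi-Rees algebra $S[I_1y_1,\dots,I_ry_r]$ is of fiber type.
\end{enumerate}
\end{Theorem}

The fiber equations in (c) admit no degree bound, even for one strongly shifted ideal in three variables; see Corollary \ref{cor:degree}.

\section{Peak shifted ideals}

The proofs of the product and fiber type theorems use the shifting condition but not the symmetry. We therefore begin with a larger class of monomial ideals, and show that its members have linear quotients (Theorem \ref{thm:LQ}) and that it is closed under products (Theorem \ref{thm:product}).

\subsection{Shifts and linear quotients}
All ideals considered below are nonzero proper monomial ideals. We identify a monomial $x^u$ with its exponent vector $u\in\NN^n$. Thus, $u\in I$ stands for $x^u\in I$, and $u\le z$ means that $x^u$ divides $x^z$. We write $|u|$ for the degree, $e_1,\dots,e_n$ for the unit vectors, and $G(I)$ for the set of minimal monomial generators of $I$.

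\begin{Definition}
An index $i$ is a \emph{peak} of $u\in\NN^n$ if $u_i=\max_j u_j$. If $i$ is a peak and $u_k<u_i$, then $u+e_k-e_i$ is called a \emph{shift} of $u$. A monomial ideal is \emph{peak shifted} if it contains all the shifts of its monomials.
\end{Definition}

The symmetric shifted ideals are exactly the peak shifted ideals that are symmetric. As in \cite[Lemma 2.2]{BDG}, the condition can be tested on generators.

\begin{Lemma}
\label{lem:gens}
If $I$ contains all the shifts of the elements of $G(I)$, then $I$ is peak shifted.
\end{Lemma}

\begin{proof}
Let $z+e_k-e_i$ be a shift of $z\in I$, and take $v\in G(I)$ with $v\le z$. If $v_i<z_i$, then $v\le z+e_k-e_i$. Otherwise, $i$ is a peak of $v$ and $v_k\le z_k<v_i$. In this case, $v+e_k-e_i$ lies in $I$ and divides $z+e_k-e_i$.
\end{proof}

\begin{Example}
Fix integers $d\ge M\ge2$. Take all the monomials of degree $d$ whose exponents are at most $M-1$, together with an arbitrary set of monomials $x_1^Mw$ of degree $d$, where $w\in\KK[x_2,\dots,x_n]$ has exponents at most $M-2$. Every shift of these monomials is of the first kind. Hence, they generate a peak shifted ideal, which in general is not symmetric.
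\end{Example}

\begin{Notation}
The \emph{boxes} of $u\in\NN^n$ are the pairs $(j,k)$ with $1\le j\le u_k$. We give $(j,k)$ the \emph{rank} $(j-1)n+k$, so that distinct boxes have distinct ranks.
\begin{itemize}
\item The \emph{weight} $\wt(u)$ is the sum of the ranks of the boxes of $u$.
\item For $0\le d\le|z|$, the $d$ boxes of $z$ of least rank are the boxes of a vector $z[d]\le z$. It is the unique divisor of $z$ of degree $d$ with least weight, and $z[d]\le z[d']$ for $d\le d'$.
\item For $u\ne0$, let $p=p(u)$ be the last peak of $u$. Then $(u_p,p)$ is the box of $u$ of largest rank. We put
\[
    C(u)\coloneqq\{k:u_k\le u_p-2\}\cup\{k:k<p\text{ and }u_k=u_p-1\}.
\]
\end{itemize}
\end{Notation}

Notice that $k\in C(u)$ precisely when $(u_k+1,k)$ has smaller rank than $(u_p,p)$. This has two consequences. First, for $k\in C(u)$,
\begin{equation}
\label{eqn:drop}
    u+e_k-e_p\text{ is a shift of $u$, and }\wt(u+e_k-e_p)<\wt(u).
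\end{equation}
Second, for $0\ne u\le z$ with $|u|=d$,
\begin{equation}
\label{eqn:initial}
    u=z[d]\quad\Longleftrightarrow\quad z_k=u_k\text{ for all }k\in C(u).
\end{equation}

\begin{Lemma}
\label{lem:normal}
Suppose that $0\ne u\le z$ and $|u|=d$. Then $z[d]$ can be reached from $u$ by a sequence of shifts through divisors of $z$. In particular, if $u$ belongs to a peak shifted ideal, then so does $z[d]$.
\end{Lemma}

\begin{proof}
If $u\ne z[d]$, then \eqref{eqn:initial} provides some $k\in C(u)$ with $u_k<z_k$. The shift $u+e_k-e_{p(u)}$ divides $z$, and it has smaller weight by \eqref{eqn:drop}. The claim follows by induction on the weight.
\end{proof}

For symmetric ideals, the next result is \cite[Theorem 3.2]{BDG}, where the same colon ideals appear. Both statements are analogues of the theory of stable ideals in \cite{EK}.

\begin{Theorem}
\label{thm:LQ}
Every peak shifted ideal $I$ has linear quotients, and
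\[
    \beta_{i,i+j}(I)=\sum_{u\in G(I),\ |u|=j}\binom{|C(u)|}{i}.
\]
In particular, if $I$ is generated in one degree, then it has a linear resolution.
\end{Theorem}

\begin{proof}
Order $G(I)$ by increasing degree and then by increasing weight, breaking ties arbitrarily. Denote this order by $\prec$, and let $I_u\coloneqq(x^v:v\in G(I),\ v\prec u)$ for $u\in G(I)$. We claim that
\[
    I_u:x^u=(x_k:k\in C(u)).
\]

For $k\in C(u)$, the shift $u'=u+e_k-e_{p(u)}$ lies in $I$. A generator $v\le u'$ either has smaller degree than $u$ or equals $u'$. In both cases $v\prec u$, using \eqref{eqn:drop} in the second. As $v\le u+e_k$, we get $x_k\in I_u:x^u$.

Conversely, take $z\ge u$ with $z_k=u_k$ for all $k\in C(u)$. Then $u=z[|u|]$ by \eqref{eqn:initial}. Suppose that some generator $v\prec u$ divides $z$. If $|v|=|u|$, then $\wt(v)>\wt(u)$, which is incompatible with $v\prec u$. If $|v|<|u|$, then $z[|v|]$ is a proper divisor of $u$ that lies in $I$ by Lemma \ref{lem:normal}. This is impossible as well. Hence $z\notin I_u$, and the claim is proved.

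Since degrees do not decrease along $\prec$, the formula follows from \cite[Corollary 1.6]{HT}.
\end{proof}

\subsection{Products}
Let $u=v+w$ with $v\in I$ and $w\in J$. A peak of $u$ need not be a peak of either summand, so a shift of $u$ cannot always be carried out inside $v$ or $w$. The remedy is to choose the summands to be as balanced as possible.

\begin{Lemma}
\label{lem:exchange}
Let $I$ and $J$ be peak shifted ideals, and let $u+e_k-e_i$ be a shift of $u\in IJ$. Then, after interchanging $I$ and $J$ if necessary, we can write $u=v+w$ with $v\in I$ and $w\in J$ so that one of the following holds:
\begin{enumerate}[(i)]
\item $v+e_k-e_i$ is a shift of $v$;
\item for some index $l$, the vector $v+e_l-e_i$ is a shift of $v$, and $w+e_k-e_l$ is a shift of $w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Among all decompositions $u=v+w$ with $v\in I$ and $w\in J$, choose one that minimizes $\sum_j(v_j^2+w_j^2)$.

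We first show that $i$ is a peak of $v$ or of $w$. Suppose that it is neither. Let $j$ be a peak of $v$ and let $l$ be a peak of $w$, so that $v_j>v_i$ and $w_l>w_i$. Since $i$ is a peak of $u$, we have $v_j+w_j\le v_i+w_i$ and $v_l+w_l\le v_i+w_i$. Therefore,
\[
    v_l<v_i<v_j\qquad\text{and}\qquad w_j<w_i<w_l.
\]
It follows that $v'=v+e_l-e_j$ is a shift of $v$ and $w'=w+e_j-e_l$ is a shift of $w$. Thus $u=v'+w'$ with $v'\in I$ and $w'\in J$. The sum of squares has changed by
\[
    2(v_l-v_j+1)+2(w_j-w_l+1)\le-4,
\]
which contradicts the choice of $v$ and $w$.

We may now assume that $i$ is a peak of $v$. If $v_k<v_i$, then (i) holds. Otherwise $v_k=v_i$, and $u_k<u_i$ gives $w_k<w_i$. There are two cases.
\begin{enumerate}[(A)]
\item If $i$ is also a peak of $w$, then (i) holds with the two ideals interchanged.
\item If not, take a peak $l$ of $w$. Then $w_k<w_i<w_l$, and $u_l\le u_i$ gives $v_l<v_i$. Hence (ii) holds. \qedhere
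\end{enumerate}
\end{proof}

\begin{Theorem}
\label{thm:product}
A product of peak shifted ideals is peak shifted. Consequently, a product of symmetric shifted ideals is symmetric shifted.
\end{Theorem}

\begin{proof}
It is enough to treat two factors $I$ and $J$. In the two cases of Lemma \ref{lem:exchange}, the shift $u+e_k-e_i$ equals
\[
    (v+e_k-e_i)+w\qquad\text{or}\qquad(v+e_l-e_i)+(w+e_k-e_l),
\]
respectively. Hence it lies in $IJ$. If $I$ and $J$ are symmetric, then so is $IJ$.
\end{proof}

This settles Question \ref{q:powers}. Moreover, Theorem \ref{thm:LQ} gives the graded Betti numbers of all such products in terms of their generators.

\begin{Example}
\label{exam:small}
Let $I\subset\KK[x_1,\dots,x_4]$ be generated by the permutations of $(1,1,2,2)$, $(0,2,2,2)$ and $(0,1,2,3)$. This ideal, taken from \cite{BDG}, is symmetric shifted but not strongly shifted. Consider
\[
    u=(4,4,4,0)=(3,1,2,0)+(1,3,2,0)\in I^2
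\]
and its shift $u+e_4-e_3$. Adding $e_4-e_3$ to either summand produces a permutation of $(1,1,1,3)$, which is not in $I$. The balancing step in the proof of Lemma \ref{lem:exchange} replaces both summands by $(2,2,2,0)$. We then find $u+e_4-e_3=(2,2,1,1)+(2,2,2,0)\in I^2$.
\end{Example}

\begin{Remark}
\label{rmk:CS}
For this ideal $I$ and $\frakm=(x_1,\dots,x_4)$, it is asserted in \cite[Example 2.2]{CS} that $I\frakm$ is not symmetric shifted, because it contains $(0,1,2,4)$ but not $(1,1,1,4)$. However, this move lowers the third entry, which is not a peak. So the example only shows that $I\frakm$ is not \emph{strongly} shifted. The shifts of $(0,1,2,4)$ are $(1,1,2,3)$, $(0,2,2,3)$ and $(0,1,3,3)$, and all three lie in $I\frakm$.
\end{Remark}

\section{Regularity and symbolic powers of symmetric ideals}

We now return to symmetric ideals and finish the proofs of parts (a) and (b) of Theorem \ref{thm:main}.

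\subsection{Ordinary products}
We will use the following two known facts.
\begin{itemize}
\item A symmetric monomial ideal generated in one degree has a linear resolution if and only if it is symmetric shifted; see the Theorem on Linear Resolutions in \cite{Rai}.
\item For a homogeneous ideal $I$, one has $\reg(I)\le a$ if and only if the truncation $I_{\ge a}$ is generated in degree $a$ and has a linear resolution; see \cite{EG}.
\end{itemize}

\begin{Theorem}
\label{thm:reg}
Let $I$ and $J$ be symmetric monomial ideals.
\begin{enumerate}[(a)]
\item One has $\reg(IJ)\le\reg(I)+\reg(J)$.
\item If $I$ and $J$ are componentwise linear, then so is $IJ$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $a=\reg(I)$ and $b=\reg(J)$. The ideals $I_{\ge a}$ and $J_{\ge b}$ are symmetric and have linear resolutions, so they are symmetric shifted. By Theorems \ref{thm:product} and \ref{thm:LQ}, their product has a linear resolution, with generators in degree $a+b$.

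A monomial of $IJ$ of degree at least $a+b$ has the form $v+w+c$, where $v\in G(I)$, $w\in G(J)$ and $c\in\NN^n$. Since $|v|\le a$ and $|w|\le b$, we can distribute $c$ between $v$ and $w$ so that their degrees reach $a$ and $b$. Therefore $(IJ)_{\ge a+b}=I_{\ge a}J_{\ge b}$, and (a) follows.

For (b), recall that shifts preserve degrees. By Lemma \ref{lem:gens}, an ideal is therefore peak shifted if and only if, for each $d$, its monomials of degree $d$ generate a peak shifted ideal or zero. Hence a symmetric monomial ideal is componentwise linear if and only if it is symmetric shifted. It remains to apply Theorem \ref{thm:product}.
\end{proof}

\begin{Corollary}
Let $I$ be a symmetric monomial ideal generated in one degree $d$. Then the set of exponents $m\ge1$ for which $I^m$ has a linear resolution is closed under addition. If it is nonempty, then it contains all large integers.
\end{Corollary}

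\begin{proof}
The first statement follows from Theorem \ref{thm:reg}(a). By \cite{CHT} and \cite{Kod}, there is a constant $b$ with $\reg(I^m)=dm+b$ for $m\gg0$. If one power has a linear resolution, then infinitely many do, and so $b=0$.
\end{proof}

\subsection{Symbolic powers}
Saturations of symmetric shifted ideals need not be symmetric shifted, by \cite[Example 2.14]{CS}. We will see that localizing at the associated primes of largest height is nevertheless harmless.

\begin{Setting}
\label{set:symbolic}
Let $I$ be a symmetric shifted ideal. Let $q$ be the least number of peaks of an element of $G(I)$, and put $h\coloneqq n-q+1$. Let $J\subset\KK[x_1,\dots,x_h]$ be the ideal obtained from $I$ by setting $x_{h+1}=\dots=x_n=1$. It is invariant under $\frakS_h$. For $A\subseteq\{1,\dots,n\}$, we write $\frakp_A=(x_j:j\in A)$, and we let $z_A$ be the subvector of $z\in\NN^n$ indexed by $A$.
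\end{Setting}

By symmetry, when $|A|=h$ we have
\begin{equation}
\label{eqn:local}
    z\in I^mS_{\frakp_A}\cap S\quad\Longleftrightarrow\quad z_A\in J^m,
\end{equation}
and the order of the entries of $z_A$ is irrelevant.

\begin{Lemma}
\label{lem:local}
In Setting \ref{set:symbolic}, the following statements hold.
\begin{enumerate}[(a)]
\item A vector $\mu\in\NN^h$ with largest entry $M$ lies in $J$ if and only if $(\mu,M,\dots,M)\in I$.
\item The ideal $J$ is symmetric shifted.
\item The maximal elements of $\Ass(S/I)$ are the primes $\frakp_A$ with $|A|=h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose that $\mu\in J$, and take $v\in G(I)$ with $(v_1,\dots,v_h)\le\mu$. As $v$ has at least $q>n-h$ peaks, one of them is among its first $h$ positions. So all entries of $v$ are at most $M$, and $v\le(\mu,M,\dots,M)$. The converse is clear.

(b) Let $\mu'$ be a shift of $\mu\in J$. Then $(\mu',M,\dots,M)$ is a shift of $(\mu,M,\dots,M)$, which lies in $I$ by (a). Hence $\mu'\in J$.

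(c) Suppose that $z_A\in J$ for all $A$ with $|A|=h$. Applying (a) to the $h$ smallest entries of $z$, we see that $z\in I$. Thus $I=\bigcap_{|A|=h}(IS_{\frakp_A}\cap S)$, and every associated prime of $S/I$ is contained in some such $\frakp_A$.

Next, choose $v\in G(I)$ with exactly $q$ peaks and with nondecreasing entries. Then $v=(\mu,M,\dots,M)$, where $\mu_h=M$ and $\mu_k<M$ for $k<h$. Put $\nu=\mu-e_h$. For each $k\le h$, the vector $\nu+e_k$ is either $\mu$ or a shift of $\mu$, so it lies in $J$. On the other hand, $\nu\notin J$, since otherwise (a) would give a proper divisor of $v$ in $I$. Therefore $J:x^\nu=(x_1,\dots,x_h)$, and $\frakp_{\{1,\dots,h\}}\in\Ass(S/I)$. The remaining primes $\frakp_A$ are associated by symmetry.
\end{proof}

\begin{Theorem}
\label{thm:symbolic}
All symbolic powers $I^{(m)}$ of a symmetric shifted ideal $I$ are symmetric shifted. In particular, they have linear quotients.
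\end{Theorem}

\begin{proof}
By Lemma \ref{lem:local}(c) and \eqref{eqn:local}, we have $z\in I^{(m)}$ if and only if $z_A\in J^m$ for every $A$ with $|A|=h$. This condition is symmetric. Furthermore, $J^m$ is symmetric shifted by Lemma \ref{lem:local}(b) and Theorem \ref{thm:product}.

Let $z'=z+e_k-e_i$ be a shift of $z\in I^{(m)}$, and fix $A$ with $|A|=h$. We check that $z'_A\in J^m$.
\begin{enumerate}[(A)]
\item If $i\notin A$, then $z'_A\ge z_A$.
\item If $i\in A$ and $k\in A$, then $z'_A$ is a shift of $z_A$.
\item If $i\in A$ and $k\notin A$, put $B=(A\setminus\{i\})\cup\{k\}$. Since $z'_i=z_i-1\ge z_k$, the vector $z'_A$ is divisible by a permutation of $z_B$.
\end{enumerate}
In each case $z'_A\in J^m$. Hence $z'\in I^{(m)}$.
\end{proof}

\section{Multi-Rees algebras}

This section deals with the equations of blowup algebras. We show that, apart from the equations of the special fiber, only the linear relations coming from shifts are needed. We then show that the special fiber can be as complicated as any projective toric ring.

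\subsection{The fiber type property}

\begin{Setting}
\label{set:Rees}
Let $I_1,\dots,I_r$ be peak shifted ideals, each generated in one degree. Put $\KK[t]\coloneqq\KK[t_{\ell,u}:1\le\ell\le r,\ u\in G(I_\ell)]$ and $T\coloneqq S\otimes_\KK\KK[t]$. Let $\calJ$ be the kernel of the $S$-algebra map
\[
    \varphi:T\to S[I_1y_1,\dots,I_ry_r],\qquad t_{\ell,u}\mapsto x^uy_\ell.
\]
The toric ideal $\calF\coloneqq\calJ\cap\KK[t]$ defines the special fiber. Let $\calL\subseteq\calJ$ be generated by the binomials
\[
    x_kt_{\ell,u}-x_it_{\ell,u+e_k-e_i},
\]
where $u+e_k-e_i$ is a shift of $u\in G(I_\ell)$. We write $\equiv$ for congruence modulo $\calL+\calF T$.
\end{Setting}

Following \cite{HHV}, the multi-Rees algebra is said to be \emph{of fiber type} if $\calJ$ is generated by $\calF$ and by relations that are linear in the variables $t_{\ell,u}$.

For $0\ne\bdm\in\NN^r$, the ideal $I^{\bdm}\coloneqq I_1^{m_1}\cdots I_r^{m_r}$ is generated in one degree, and it is peak shifted by Theorem \ref{thm:product}. For each $u\in G(I^{\bdm})$, choose a monomial $t_{\bdm,u}\in\KK[t]$ with $\varphi(t_{\bdm,u})=x^uy^{\bdm}$. Any two choices are congruent modulo $\calF$.

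\begin{Lemma}
\label{lem:lift}
If $u'=u+e_k-e_i$ is a shift of $u\in G(I^{\bdm})$, then $x_kt_{\bdm,u}\equiv x_it_{\bdm,u'}$.
\end{Lemma}

\begin{proof}
We use induction on $|\bdm|$. For $|\bdm|=1$, this is the definition of $\calL$. Otherwise, write $\bdm=\bdm'+\bdm''$ with both summands nonzero, and apply Lemma \ref{lem:exchange} to $I^{\bdm'}$ and $I^{\bdm''}$. We obtain $u=v+w$, where $v\in G(I^{\bdm'})$ and $w\in G(I^{\bdm''})$ for degree reasons. In case (i), the induction hypothesis gives
\[
    x_kt_{\bdm,u}\equiv x_kt_{\bdm',v}\,t_{\bdm'',w}\equiv x_it_{\bdm',v+e_k-e_i}\,t_{\bdm'',w}\equiv x_it_{\bdm,u'}.
\]
In case (ii), we use it twice:
\[
    x_kt_{\bdm,u}\equiv x_kt_{\bdm',v}\,t_{\bdm'',w}
    \equiv x_lt_{\bdm',v}\,t_{\bdm'',w+e_k-e_l}
    \equiv x_it_{\bdm',v+e_l-e_i}\,t_{\bdm'',w+e_k-e_l}
    \equiv x_it_{\bdm,u'}.\qedhere
\]
\end{proof}

\begin{Theorem}
\label{thm:fiber}
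In Setting \ref{set:Rees}, one has $\calJ=\calL+\calF T$. In particular, the multi-Rees algebra is of fiber type.
\end{Theorem}

\begin{proof}
The ideal $\calJ$ is spanned by differences of monomials with the same image under $\varphi$. So it suffices to show that all monomials of $T$ with a given image $x^zy^{\bdm}$ are congruent. This is trivial for $\bdm=0$. For $\bdm\ne0$, let $d$ be the generating degree of $I^{\bdm}$. Each such monomial is congruent to $x^{z-u}t_{\bdm,u}$ for some $u\in G(I^{\bdm})$ with $u\le z$.

If a shift $u'=u+e_k-e_i$ also divides $z$, then $x_k$ divides $x^{z-u}$. Hence Lemma \ref{lem:lift} gives
\[
    x^{z-u}t_{\bdm,u}\equiv x^{z-u'}t_{\bdm,u'}.
\]
By Lemma \ref{lem:normal}, a sequence of such steps leads to $x^{z-z[d]}t_{\bdm,z[d]}$. This monomial depends only on $z$ and $\bdm$.
\end{proof}

Symmetric monomial ideals with linear resolutions are symmetric shifted and equigenerated. So part (c) of Theorem \ref{thm:main} follows, and the proof of that theorem is complete.

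\begin{Remark}
The assumption on the degrees cannot be dropped. The ideal $(x_1^3,x_1x_2,x_2^3)$ is symmetric shifted, and its Rees algebra has the equation $t_1t_3-x_1x_2t_2^2$. Here $\calF=0$, while all the linear relations lie in $(x_1,x_2)T$. Thus they do not generate this equation.
\end{Remark}

\subsection{The special fiber}
For a finite set $A\subset\NN^s$, let $\KK[A]$ be the toric ring generated by the corresponding monomials. When a symmetric strongly shifted ideal $I$ has a single Borel generator, the ring $\KK[G(I)]$ is normal and defined by quadrics \cite[Theorem D]{CS}. No statement of this kind holds in general. To see this, we use faces of toric rings, which are the combinatorial pure subrings of \cite{OHH}.

\begin{Proposition}
\label{prop:universal}
Let $s\ge2$, and let $A\subset\NN^s$ be a nonempty set of vectors of the same degree $\delta\ge1$. Then there is an equigenerated symmetric strongly shifted ideal $I$ in $s+1$ variables such that $\KK[A]$ is a graded algebra retract of $\KK[G(I)]$.
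\end{Proposition}

\begin{proof}
Put $n=s+1$, $N=3\delta+1$ and $c=(1,2,\dots,n)$. For $a\in A$, define
\[
    \lambda(a)\coloneqq Nc+\sum_{j=1}^{s-1}a_j(e_j-2e_{j+1}+e_{j+2}).
\]
The entries of the sum lie between $-2\delta$ and $\delta$, so $\lambda(a)$ is positive and strictly increasing. The numbers $D\coloneqq|\lambda(a)|$ and $E\coloneqq c\cdot\lambda(a)$ do not depend on $a$. Since $\lambda$ is an injective affine map on the hyperplane $|a|=\delta$, the rings $\KK[A]$ and $\KK[\lambda(A)]$ have the same toric ideal.

For $u\in\NN^n$, let
\[
    \omega(u)\coloneqq\max_{\sigma\in\frakS_n}c\cdot\sigma(u)=|u|+\sum_{i<j}\max(u_i,u_j).
\]
Let $G$ consist of all permutations of the vectors $\lambda(a)$, together with all $u$ such that $|u|=D$ and $\omega(u)<E$. Then $G$ is symmetric, and $\omega\le E$ on $G$.

Take $u\in G$ with $u_k<u_i$, and put $u'=u+e_k-e_i$. If $u_i-u_k=1$, then $u'$ is a permutation of $u$. If $u_i-u_k\ge2$, then $\max(u_i,u_k)$ drops by one in passing to $u'$, while $\max(u_i,u_l)+\max(u_k,u_l)$ does not increase for any other index $l$. Hence $\omega(u')<E$. In both cases $u'\in G$. So the ideal $I$ generated by $G$ is symmetric strongly shifted, by \cite[Lemma 2.3]{BDG}.

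Finally, grade $\KK[G]$ by giving the generator $x^u$ the degree $E-c\cdot u\ge0$. This degree vanishes precisely when $\omega(u)=E$ and $u$ is nondecreasing, that is, when $u\in\lambda(A)$. Therefore, $\KK[\lambda(A)]$ is the degree zero part of a nonnegative grading of $\KK[G]$, and so it is a retract.
\end{proof}

\begin{Corollary}
\label{cor:degree}
For every $\delta\ge2$, there is an equigenerated symmetric strongly shifted ideal in three variables whose toric ideal $\calF$ is not generated in degrees less than $\delta$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{prop:universal} to $A=\{(\delta,0),(\delta-1,1),(0,\delta)\}$, whose toric ideal is $(t_2^\delta-t_1^{\delta-1}t_3)$. The ideal $\calF$ is homogeneous for the nonnegative grading used in that proof, and its degree zero part is the toric ideal of $A$. Hence any binomial generating set of $\calF$ contains a generating set of this principal ideal.
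\end{proof}

\end{document}
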